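\documentclass{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Picent}{Picent}
\DeclareMathOperator{\gr}{gr}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\FF}{\mathbb{F}}

\title{An elementary proof of the Livesey--Marchi theorem on Picent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Livesey and Marchi showed that a block with normal abelian defect group has trivial $\Picent$ if its inertial quotient is cyclic or a product of elementary abelian groups, or if it is a principal block with abelian inertial quotient. We give a short proof of all three cases at once. It uses linear algebra in place of Weiss' theorem and the theory of trivial source bimodules.
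\end{abstract}

\section{Introduction}

Fix a prime $p$ and a complete discrete valuation ring $\cO$ whose residue field $k$ is algebraically closed of characteristic $p$. Its field of fractions $K$ is assumed to have characteristic zero and to contain a primitive $|H|$-th root of unity for each finite group $H$ that occurs. All blocks are taken over $\cO$, and all algebra automorphisms are $\cO$-linear.

The isomorphism classes of invertible bimodules for a block $b$ form a group $\Pic(b)$ under $\otimes_b$. This group permutes the irreducible characters of $b$, and $\Picent(b)$ is the kernel of the action.

Eaton and Livesey~\cite{EL} found $\Picent$ to be trivial for a range of $2$-blocks with abelian defect groups. Livesey and Marchi~\cite{LM} constructed blocks for which it is not, and proved the following result. Our purpose is to give a simpler proof of it (see Theorem~\ref{thm:main}).

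\begin{thm*}
Suppose that the block $b$ has a normal abelian defect group and inertial quotient $L$. Then $\Picent(b)=1$ in each of the following cases:
\begin{enumerate}
\item $L$ is cyclic;
\item $L$ is a direct product of elementary abelian groups;
\item $b$ is principal and $L$ is abelian.
\end{enumerate}
\end{thm*}

The proof in~\cite{LM} rests on Weiss' theorem on permutation lattices~\cite{We}, which shows, by way of~\cite[Propositions 4.3, 4.4]{EL}, that the elements of $\Picent(b)$ have trivial source. Their vertices are then obtained from~\cite[Theorem 1.1]{BKL}, the bimodules with these vertices are described in~\cite[Proposition 3.1]{LM}, and their action on characters is analysed by Clifford theory. The later work~\cite{LM2} on blocks with normal defect group also depends on Weiss' theorem.

We use none of these results. After the usual reduction to a semidirect product $G=D\rtimes E$, we have an automorphism $\alpha$ of $\cO G$ that becomes inner over $K$. Let $J$ be the radical of $kG$. A dimension count shows that $\alpha$ is inner if it fixes $E$ and is trivial on $kG/J^2$. To reach that situation, we observe that $\alpha$ is inner on a certain product of matrix algebras over $\cO$, and we read off from the conjugating unit the required correction to $\alpha$.

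The reduction, which uses K\"ulshammer's theorem~\cite{Ku}, is the same as in~\cite{LM}. The choice of the characters $\theta_T$ below and the argument for Lemma~\ref{lem:gen} are also taken from there (see the proof of~\cite[Theorem 3.2]{LM}). Averaging over a $p'$-group and bounding a centraliser by its leading terms are standard devices, as is working modulo $\zeta-1$ for a $p$-th root of unity $\zeta$, which also occurs in~\cite{We}. The description of $kD$ in Lemma~\ref{lem:dim} is classical; see~\cite{BeKL} for its use in describing these blocks over $k$.

Throughout, $G=D\rtimes E$, where $D$ is a finite abelian $p$-group and $E$ is a finite $p'$-group, not necessarily acting faithfully. For an $E$-stable subgroup $N\leq D$ we write $I_N$ for the kernel of $\cO G\to\cO(G/N)$. It is spanned by the elements $g(x-1)$ with $g\in G$ and $x\in N$. We put $I:=I_D$, so that $I\subseteq J(\cO G)$ and the image of $I$ in $kG$ is $J:=J(kG)$. A bar denotes reduction modulo $J(\cO)$. We write ${}^gx:=gxg^{-1}$ for group elements and $c_u(a):=uau^{-1}$ for a unit $u$. An automorphism of $\cO G$ is \emph{central} if it is the restriction of $c_u$ for some $u\in(KG)^\times$.

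Three short lemmas make up \S2. In \S3 we carry out the two steps described above and deduce the theorem.

\section{Preliminaries}

Recall that the group algebra over $\cO$ of a $p'$-group is a direct product of matrix algebras over $\cO$. Since $\cO$ is local, an automorphism of such a product that fixes the centre pointwise is inner.

\begin{lem}\label{lem:norm}
Let $\alpha$ be a central automorphism of $\cO G$.
\begin{enumerate}
\item If $N\leq D$ is $E$-stable, then $\alpha(I_N)=I_N$ and $\alpha$ induces a central automorphism of $\cO(G/N)$.
\item The composite of $\alpha$ with some inner automorphism fixes $E$ pointwise.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\alpha=c_u$. The ideal $I_N$ is the intersection of $\cO G$ with an ideal of $KG$, so it is preserved, and the induced map is conjugation by the image of $u$ in $K(G/N)$. This proves (1).

In particular $\alpha$ induces an inner automorphism of $\cO G/I\cong\cO E$, which we may assume is the identity. Then $w:=|E|^{-1}\sum_{g\in E}\alpha(g)g^{-1}$ lies in $1+I$, so is a unit, and $\alpha(h)w=wh$ for all $h\in E$. Thus $c_w^{-1}\circ\alpha$ fixes $E$ pointwise.
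\end{proof}

Let $A:=\bigoplus_{d\geq0}J(kD)^d/J(kD)^{d+1}$. As $J^d=\bigoplus_{g\in E}J(kD)^dg$, we have
\[
\gr(kG):=\bigoplus_{d\geq0}J^d/J^{d+1}=\bigoplus_{g\in E}Ag.
\]
The commutative algebra $A$ is generated by the classes $v_x\in J/J^2$ of the elements $x-1$, for $x\in D$, and $v_{xy}=v_x+v_y$.

\begin{lem}\label{lem:dim}
$\dim_KC_{KG}(D)=\sum_{g\in E}|C_D(g)|=\dim_kC_{\gr(kG)}(A)$.
\end{lem}

\begin{proof}
For $g\in E$, the endomorphism $x\mapsto x\cdot{}^gx^{-1}$ of $D$ has image $[D,g]$ and kernel $C_D(g)$. The orbits of $D$ acting by conjugation on $Dg$ are cosets of $[D,g]$, so there are $|C_D(g)|$ of them. This gives the first equality.

An element $\sum_{g\in E}a_gg$, with $a_g\in A$, commutes with $v_x$ if and only if $a_g(v_x-v_{{}^gx})=0$ for all $g$. So it centralises $A$ if and only if each $a_g$ annihilates all $v_y$ with $y\in[D,g]$. Fix $g$. Since its order is prime to $p$, we have $D=[D,g]\times C_D(g)$. Write $D$ as a direct product of cyclic groups $\langle x_1\rangle,\dots,\langle x_r\rangle$ of orders $q_1,\dots,q_r$, the first $t$ of which generate $[D,g]$. Then
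\[
kD\cong k[X_1,\dots,X_r]/(X_1^{q_1},\dots,X_r^{q_r}),\qquad X_i=x_i-1.
\]
The relations are homogeneous, so $A$ has the same presentation with $X_i=v_{x_i}$. The annihilator of $X_1,\dots,X_t$ has as a basis the non-zero monomials divisible by $X_1^{q_1-1}\cdots X_t^{q_t-1}$, and there are $q_{t+1}\cdots q_r=|C_D(g)|$ of these.
\end{proof}

By Maschke's theorem, $D/\Phi(D)=V_1\times\dots\times V_n$ for some simple $\FF_pE$-modules $V_i$. Choose non-zero linear forms $\theta_i\in\Hom(V_i,\FF_p)$. For $T\subseteq\{1,\dots,n\}$, let $E_T$ be the subgroup of $E$ fixing $\theta_i$ for every $i\in T$; in particular $E_\emptyset=E$. The hypotheses of the theorem will be used only to ensure that
\begin{equation}\label{eq:gen}
E\text{ is generated by the centres }Z(E_T),\quad T\subseteq\{1,\dots,n\}.\tag{$*$}
\end{equation}

\begin{lem}\label{lem:gen}
Condition \eqref{eq:gen} holds if $E$ is abelian. It also holds if $Z:=C_E(D)$ is central in $E$ and $L:=E/Z$ is a direct product of elementary abelian groups.
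\end{lem}

\begin{proof}
In the first case $E=Z(E_\emptyset)$. In the second, $\Hom(V_i,\FF_p)$ is a simple module for the commutative algebra $\FF_pL$, so it is a finite field on which $L$ acts by multiplications. Hence $E_{\{i\}}=C_E(V_i)$ and $E/E_{\{i\}}$ is cyclic. Moreover $\bigcap_iE_{\{i\}}=Z$, because a $p'$-automorphism of $D$ that is trivial on $D/\Phi(D)$ is trivial~\cite[Chapter 5, Theorem 1.4]{Go}.

Let $W$ be a Sylow $\ell$-subgroup of $L$, viewed as an $\FF_\ell$-vector space. By the above, each $W\cap(E_{\{i\}}/Z)$ is the kernel of a linear form $f_i$ on $W$, possibly zero, and the $f_i$ span the dual of $W$. Renumber so that $f_1,\dots,f_t$ is a basis, and let $g_1Z,\dots,g_tZ$ be the dual basis of $W$. For $T=\{1,\dots,t\}\setminus\{j\}$, the Sylow $\ell$-subgroup of $E_T/Z$ is $\langle g_jZ\rangle$. Therefore $\langle g_jZ,hZ\rangle$ is cyclic for every $h\in E_T$, and since $Z$ is central this gives $g_j\in Z(E_T)$. As $\ell$ varies, these elements generate $E$ together with $Z\leq Z(E_\emptyset)$.
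\end{proof}

\section{Blocks with trivial $\Picent$}

We begin with the dimension count, which does not require \eqref{eq:gen}.

\begin{prop}\label{prop:rigid}
A central automorphism $\alpha$ of $\cO G$ that fixes $E$ pointwise and induces the identity on $kG/J^2$ is inner.
\end{prop}

\begin{proof}
Write $\alpha=c_u$ with $u\in(KG)^\times$, and set
\[
Y:=\{m\in\cO G\mid\alpha(x)m=mx\text{ for all }x\in D\}=\cO G\cap uC_{KG}(D).
\]
This is an $\cO$-direct summand of $\cO G$ of rank $\dim_KC_{KG}(D)$. The same number is therefore the dimension of its image $\overline{Y}\subseteq kG$, and also of the space of leading terms
\[
\gr(\overline{Y}):=\bigoplus_{d\geq0}\bigl((\overline{Y}\cap J^d)+J^{d+1}\bigr)/J^{d+1}\subseteq\gr(kG).
\]
If $m\in\overline{Y}\cap J^d$ and $x\in D$, then
\[
(x-1)m-m(x-1)=\bigl(x-\overline{\alpha(x)}\bigr)m\in J^{d+2},
\]
so the class of $m$ in $J^d/J^{d+1}$ commutes with $v_x$. Thus $\gr(\overline{Y})\subseteq C_{\gr(kG)}(A)$, and by Lemma~\ref{lem:dim} the two spaces are equal. In particular $1\in\gr(\overline{Y})$, that is, some $m\in Y$ has $\overline{m}\in1+J$.

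Since $\alpha$ fixes $E$ and $E$ normalises $D$, conjugation by $E$ preserves $Y$. So $w:=|E|^{-1}\sum_{g\in E}gmg^{-1}$ lies in $Y$ and commutes with $E$. It is a unit, as $\overline{w}\in1+J$. Now $\alpha$ and $c_w$ agree on both $D$ and $E$.
\end{proof}

\begin{prop}\label{prop:linear}
Assume \eqref{eq:gen}, and let $\alpha$ be a central automorphism of $\cO G$ that fixes $E$ pointwise. Then $c_z^{-1}\circ\alpha$ induces the identity on $kG/J^2$ for some $z\in Z(\cO E)^\times$.
\end{prop}

\begin{proof}
In $kG$ we have $x^p-1=(x-1)^p\in J^2$ for $x\in D$, so factoring out $\Phi(D)$ does not change $kG/J^2$. By Lemma~\ref{lem:norm}(1) we may assume that $D=V_1\times\dots\times V_n$, and clearly also that $D\neq1$. We extend $\alpha$ to $KG$.

\medskip\noindent
\emph{Step 1: $\alpha$ is inner on a larger order.}
Let $\zeta\in\cO$ be a primitive $p$-th root of unity and $\tau:=\zeta-1\in J(\cO)$. For $\eta\in\Hom(D,\FF_p)$, let $e_\eta\in KD$ be the idempotent of the character $x\mapsto\zeta^{\eta(x)}$, and let $E_\eta$ be the stabiliser of $\eta$ in $E$. The $e_\eta$ are permuted by $E$, so
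\[
\Lambda:=\bigoplus_{\eta}\cO Ee_\eta
\]
is an $\cO$-subalgebra of $KG$ containing $\cO G$. It is a direct product with one factor $M_{[E:E_\eta]}(\cO E_\eta)$ for each $E$-orbit of forms $\eta$, and hence a product of matrix algebras over $\cO$. For $x\in D$ put
\[
\partial_x:=\frac{x-1}{\tau}=\sum_\eta\frac{\zeta^{\eta(x)}-1}{\zeta-1}\,e_\eta.
\]
The coefficient of $e_\eta$ lies in $\cO$ and reduces to $\eta(x)\in\FF_p\subseteq k$. Hence $\tau^{-1}I\subseteq\Lambda$. Also, for $\eta\neq\eta'$ the coefficients of $e_\eta$ and $e_{\eta'}$ in some $\partial_x$ differ by a unit, so by Lagrange interpolation each $e_\eta$ is a polynomial over $\cO$ in the $\partial_x$. Thus $\Lambda$ is generated by $E$ and $\tau^{-1}I$, both of which $\alpha$ preserves. It follows that $\alpha(\Lambda)=\Lambda$, and so $\alpha=c_u$ for some $u\in\Lambda^\times$. Note that $u$ commutes with $E$.

\medskip\noindent
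\emph{Step 2: the choice of $z$.}
For $T\subseteq\{1,\dots,n\}$, let $\theta_T\in\Hom(D,\FF_p)$ equal $\theta_i$ on $V_i$ for $i\in T$ and vanish on the other $V_i$. Its stabiliser is $E_T$. Identify the left ideal $\Lambda e_{\theta_T}=\cO Ee_{\theta_T}$ with $\cO E$ and reduce modulo $J(\cO)$. This gives a representation $\rho_T$ of $\Lambda$ on $kE$ in which $D$ acts trivially and
\[
\rho_T(g)(h)=gh,\qquad\rho_T(\partial_x)(h)=\theta_T(h^{-1}xh)\,h,
\]
for $g,h\in E$ and $x\in D$. Since $u$ commutes with $E$, the map $\rho_T(u)$ is right multiplication by a unit $s_T\in kE$, namely the element corresponding to $ue_{\theta_T}$. As $E_T$ centralises both $u$ and $e_{\theta_T}$, it centralises $s_T$. When $T=\{1,\dots,n\}$ we simply write $\theta$, $\rho$ and $s$.

Fix $T$ and let $N:=\prod_{i\in T}V_i$. The forms $\theta$ and $\theta_T$ agree on $N$, so $\rho$ and $\rho_T$ agree on $\tau^{-1}I_N$. For $x\in N$ this set contains $\partial_x$ and, by Lemma~\ref{lem:norm}(1), also $u\partial_xu^{-1}$. Therefore $\rho_T(u)^{-1}\rho(u)$ commutes with the diagonal operators $\rho_T(\partial_x)$, $x\in N$. It must preserve their simultaneous eigenspace containing $1$, which is $kE_T$. Applying it to $1$ gives
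\[
ss_T^{-1}\in kE_T.
\]
Hence $Z(E_T)$ centralises both $ss_T^{-1}$ and $s_T$, and so centralises $s$. This holds for every $T$, so $s\in Z(kE)$ by \eqref{eq:gen}. Lift $s$ to $z\in Z(\cO E)^\times$ and put $\beta:=c_z^{-1}\circ\alpha$. Then $\rho(z)=\rho(u)$, whence $\rho\circ\beta=\rho$.

\medskip\noindent
\emph{Step 3: $\beta$ is trivial on $kG/J^2$.}
As $\beta$ fixes $E$, it is enough to consider $\beta(x)$ for $x$ in some $V_i$. Let $x_1,\dots,x_r$ be an $\FF_p$-basis of $V_i$. By Lemma~\ref{lem:norm}(1), $\beta(x)-x\in I_{V_i}$. Modulo $I^2$ we have $y(y'-1)\equiv y'-1$ and $yy'-1\equiv(y-1)+(y'-1)$ for $y,y'\in D$, so there are $\lambda_{g,j}\in\cO$ with
\[
\beta(x)-x\equiv\sum_{g\in E}\sum_{j=1}^r\lambda_{g,j}\,g(x_j-1)\pmod{I^2}.
\]
Divide by $\tau$ and apply $\rho$, which kills both $\beta(\partial_x)-\partial_x$ and $\tau^{-1}I^2\subseteq\tau\Lambda$. Evaluating at $h\in E$ and taking the coefficient of $gh$, we obtain
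\[
\sum_{j=1}^r\overline{\lambda}_{g,j}\,\theta_i(h^{-1}x_jh)=0\qquad\text{for all }g,h\in E.
\]
The conjugates of $\theta_i$ span the simple module $\Hom(V_i,\FF_p)$, so the matrix $(\theta_i(h^{-1}x_jh))_{h,j}$ has rank $r$. Hence every $\overline{\lambda}_{g,j}$ is zero, and $\overline{\beta(x)}-x\in J^2$.
\end{proof}

\begin{thm}\label{thm:main}
If \eqref{eq:gen} holds, then $\Picent(B)=1$ for every block $B$ of $\cO G$. Consequently $\Picent(b)=1$ for every block $b$ as in the theorem of the introduction.
\end{thm}

\begin{proof}
Let $M\in\Picent(B)$, so that $K\otimes_\cO M\cong K\otimes_\cO B$ as bimodules. Projective modules are determined by their characters, so $M\cong B$ as a right module. Thus $M$ is $B$ with the left action twisted by an automorphism $\alpha$, and $\alpha$ becomes inner over $K$. Extend $\alpha$ by the identity on the other blocks to a central automorphism of $\cO G$. Lemma~\ref{lem:norm}(2), Proposition~\ref{prop:linear} and Proposition~\ref{prop:rigid}, applied in that order, show that $\alpha$ is inner. Hence $M\cong B$ as a bimodule.

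Now let $b$ be a block of a finite group $H$ with normal abelian defect group $D$ and inertial quotient $L$. Since $\Picent$ is a Morita invariant, we need only show that $b$ is Morita equivalent to a block of some $\cO(D\rtimes E)$ satisfying \eqref{eq:gen}.

K\"ulshammer's theorem (\cite[Theorem A]{Ku}, \cite[Theorem 6.14.1]{Li}) gives a Morita equivalence between $b$ and a block of $\cO(D\rtimes E)$, where $E$ is a $p'$-group with $C_E(D)\leq Z(E)$ and $E/C_E(D)\cong L$. If $L$ is cyclic, then $E$ is abelian. So Lemma~\ref{lem:gen} gives \eqref{eq:gen} in cases (1) and (2).

In case (3), $D$ is a normal Sylow $p$-subgroup of $H$, and has a complement $F$ by the Schur--Zassenhaus theorem. The normal $p'$-subgroup $C_F(D)$ of $H$ acts trivially on the principal block. So $b$ is isomorphic to a block of $\cO(D\rtimes E)$ with $E=F/C_F(D)\cong L$ abelian, and Lemma~\ref{lem:gen} applies again.
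\end{proof}

Condition \eqref{eq:gen} cannot be omitted. For the blocks with non-trivial $\Picent$ in~\cite[Proposition 4.3]{LM}, the centres $Z(E_T)$ generate exactly the proper subgroup of $E$ that is denoted there by $F$.

\end{document}
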